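# Sharp Stein factors for negative binomial approximation in Wasserstein distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let G₂ be the best uniform bound on the first difference of the solution of the NB(r,p) Stein equation over 1-Lipschitz test functions. The known bounds on G₂ diverge as p → 1. We compute G₂ in closed form when rp ≤ 2, and we prove that |2/(πG₂²) − rp| ≤ 2/3 for all r and p. We also show that G₂ ≤ min{1+p, (rp)^{-1/2}}, where the coefficient of (rp)^{-1/2} is optimal. Finally, we find the optimal constant in the corresponding Poisson bound, and the exact second-difference factor for all r and p.

## 1. Introduction and results

Let r > 0 and 0 < p < 1, and put q = 1−p, λ = rp and μ = λ/q. Let Z ~ NB(r,p), so that
$$P_k:=\mathbb P(Z=k)=\frac{\Gamma(r+k)}{\Gamma(r)\,k!}\,q^rp^k,\qquad \mathbb EZ=\mu .$$
Write Δf(i) = f(i+1) − f(i), and let 𝓕 be the set of f: ℤ₊ → ℝ with |Δf| ≤ 1. For f ∈ 𝓕, let $g_f:\{1,2,\dots\}\to\mathbb R$ solve
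$$p(r+i)g_f(i+1)-i\,g_f(i)=f(i)-\mathbb Ef(Z),\qquad i\ge0 .$$
The Wasserstein Stein factors are
$$G_k=\sup_{f\in\mathcal F}\ \sup_{i\ge1}|\Delta^{k-1}g_f(i)|,\qquad k=1,2,3 .$$

### Previous results

Barbour, Gan and Xia [3, Theorem 1.1] proved that G₁ = 1/q and
$$G_2\le\min\Big\{\frac2q,\ \frac{1+p}{q^2},\ \sqrt{\frac{r_0}{rpq^3}}\Big\},\qquad \sqrt{r_0}\approx1.43. \tag{1.1}$$
This bound is still in use; see [7]. Using intertwinings of birth–death semigroups, Cloez and Delplancke [6, Section 4] improved it to a bound of the form
$$G_2\le\min\Big\{\frac1q,\ \frac{D}{\sqrt{(r+2)pq}}\Big\}, \tag{1.2}$$
where D is a numerical constant. Every term in (1.1) and (1.2) diverges as p → 1.

For the Poisson law with mean λ, which is the limit p → 0 with rp = λ, Barbour and Xia [4] proved
$$G_2\le\min\Big\{1,\frac{8}{3\sqrt{2e\lambda}}\Big\},\qquad G_3\le\min\Big\{\frac43,\frac2\lambda\Big\}. \tag{1.3}$$
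Here $8/(3\sqrt{2e})\approx1.1437$.

Pointwise kernel representations of Stein solutions for general targets are given by Ernst and Swan [8]. For the gamma law with shape r, Bailly, Rapin, Swan and von Sachs [2] give the optimal pointwise bound on the derivative of the solution. They show that its supremum is asymptotic to $\sqrt{2/(\pi r)}$ as r → ∞.

### New results

For i ≥ 1 put
$$y_i=\frac{q\,\mathbb E(i-Z)_+\,\mathbb E(Z-i)_+}{p\,i\,(r+i)\,P_i}.$$

**Theorem 1.** Let r > 0 and 0 < p < 1.

**(a)** The sequence $(y_i)$ is unimodal, and $G_2=2y_{i^*}$, where $i^*$ is the first i with $y_{i+1}\le y_i$. If rp ≤ 2, then $i^*=1$ and
$$G_2=\frac{2\,(rp-q+q^{r+1})}{r(r+1)p^2}=2\int_0^1(1-t)(1-pt)^{r-1}\,dt. \tag{1.4}$$

**(b)** We have
$$rp-\frac{2p}3-\frac q{18}\ \le\ \frac{2}{\pi G_2^2}\ \le\ rp+\frac2\pi . \tag{1.5}$$
In particular, $G_2=\sqrt{2/(\pi rp)}\,\big(1+O(1/(rp))\big)$ as rp → ∞, uniformly in p.

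**(c)** We have $\sqrt p\,G_2\le 2/(r+1)$ for r ≤ 2, and $\sqrt p\,G_2\le2/\sqrt{6r-3}$ for r ≥ 2. For all r,
$$G_2\le\min\Big\{1+p,\ \frac1{\sqrt{rp}}\Big\}. \tag{1.6}$$
Moreover $\sup_{r,p}G_2=2$ and $\sup_{r,p}\sqrt{rp}\,G_2=1$.

Thus no negative power of q is needed, and the true order of G₂ is $(1+rp)^{-1/2}$ over the whole parameter range. Two examples show the size of the gain:

- For every geometric law (r = 1), G₂ = 1.
- For r = 10 and p = 0.9, the right side of (1.1) is about 15, while (1.5) gives 0.257 < G₂ < 0.276.

By (1.4), the term 2/π on the right of (1.5) is optimal (take r = 1, p → 0). The coefficient 2/3 cannot be replaced by anything below 2 − 9/(2π) > 0.567 (take r = 2, p → 1).

The method also gives the sharp constant in the Poisson case.

**Theorem 2.** Let $G_2^{\rm Po}(\lambda)$ be the factor G₂ for the Poisson Stein equation $\lambda g(i+1)-ig(i)=f(i)-\mathrm{Po}(\lambda)\{f\}$. Then
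$$\sup_{\lambda>0}\sqrt\lambda\,G_2^{\rm Po}(\lambda)=\max_{\lambda>0}\frac{2(\lambda-1+e^{-\lambda})}{\lambda^{3/2}}=0.8034\ldots$$

This replaces the constant 1.1437 in (1.3) by the best possible one. Letting p → 0 in $G_2\ge2y_1$ also shows that a bound of the form (1.2) requires D ≥ 0.8034.

The factor G₃ is not treated in [3]. It has a closed form.

**Theorem 3.** For all r > 0 and 0 < p < 1,
$$G_3=\frac{2}{(r+2)p}\Big(1-\frac{2q^2\,\{1-q^r(1+rp)\}}{r(r+1)p^2}\Big)\le\min\Big\{\frac43,\ \frac2{(r+2)p}\Big\}.$$

### Method

The identity $G_2=2\max_iy_i$ comes from a representation of the kind used in [8] and [2], and the extremal test function was already identified in [4] and [3]. The work lies in controlling the maximum over i.

The number $y_i$ is the diagonal of a Green function in two different ways. As a function of i, it belongs to a three-term recurrence, and we use a maximum principle (Section 3). As a function of p, it belongs to a Schrödinger operator whose potential has an exactly solvable symmetric rearrangement (Section 4).

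## 2. The pointwise factor

Put $b_i=p(r+i)$, so that $b_iP_i=(i+1)P_{i+1}$ and $i-b_i=q(i-\mu)$. Define $F_i=\mathbb P(Z\le i)$, $\bar F_i=1-F_i$, and
$$L_i=\mathbb E(i-Z)_+=\sum_{j<i}F_j,\qquad U_i=\mathbb E(Z-i)_+=\sum_{j\ge i}\bar F_j,\qquad K_i=\frac{b_iP_i}q .$$
Then $y_i=L_iU_i/(iK_i)$ and $iK_i=b_iK_{i-1}$. With $K_{-1}=0$ we have $K_i-K_{i-1}=(\mu-i)P_i$, so $K_i=\mathbb E[\mu-Z;\,Z\le i]$. Hence
$$L_i=K_i+(i-\mu)F_i,\qquad U_i=K_i-(i-\mu)\bar F_i,\qquad L_i\bar F_i+U_iF_i=K_i. \tag{2.1}$$
For i ≥ 1, the first two identities can be written as
$$qL_i=iF_i-b_iF_{i-1},\qquad qU_i=b_i\bar F_{i-1}-i\bar F_i. \tag{2.2}$$
So both L and U satisfy the recurrence
$$d_iX_i=iX_{i+1}+b_iX_{i-1},\qquad d_i:=i+b_i+q. \tag{2.3}$$

Multiplying the Stein equation by $P_i$ and summing gives
$$g_f(i+1)=\frac{\mathrm{Cov}(f(Z),\mathbf 1_{Z\le i})}{qK_i}=-\frac1{qK_i}\sum_{j\ge0}\Delta f(j)\,F_{\min(i,j)}\bar F_{\max(i,j)} .$$
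Subtract the same formula with i−1 in place of i, and use (2.2). For i ≥ 1 this gives
$$\Delta g_f(i)=\frac{U_i}{iK_i}\sum_{j<i}\Delta f(j)F_j-\frac{L_i}{iK_i}\sum_{j\ge i}\Delta f(j)\bar F_j. \tag{2.4}$$
Therefore $\sup_{f\in\mathcal F}|\Delta g_f(i)|=2y_i$, and the supremum is attained at f(j) = −|j−i|.

By (2.1), $y_i\le U_i/(i\bar F_i)$. The ratio $U_i/\bar F_i$ is bounded because $P_{k+1}/P_k\to p<1$. So $y_i\to0$, and
$$G_2=2\max_{i\ge1}y_i. \tag{2.5}$$

We have $L_1=q^r$, $U_1=\mu-1+q^r$ and $K_1=r(r+1)p^2q^{r-1}$. Hence $2y_1$ is the fraction in (1.4). The integral form follows from Taylor's formula for $(1-p)^{r+1}$.

## 3. A maximum principle in i

For i ≥ 0 put $w_i=L_iU_{i+1}/K_i$ and $c_i=ib_{i+1}$. Then $w_0=c_0=0$, and terms with a factor $c_0$ are read as zero. By (2.1), $1+w_i=L_{i+1}U_i/K_i$. For i ≥ 1 it follows that
$$w_i(1+w_i)=c_i\,y_iy_{i+1},\qquad d_iy_i=1+w_i+w_{i-1}. \tag{3.1}$$
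The second identity is (2.3) for L, multiplied by $U_i/(iK_i)$. Identities of this kind for the diagonal of a Green matrix are known; compare [9].

Define
$$s=(r-2)p,\qquad t_i=q(i+1)-s,\qquad \delta_i=\frac{c_i-c_{i-1}}{d_i},\qquad Q_i=d_i^2-2(c_i+c_{i-1}).$$
With m = i+1 we have
$$d_i=(1+p)m+s,\qquad c_i-c_{i-1}=2pm+s,\qquad c_i+c_{i-1}=2m(pm+s)-3s-4p .$$
Consequently
$$\delta_i=1-\frac{q(i+1)}{d_i}=\frac{1+p}2-\frac{q\,t_i}{2d_i},\qquad Q_i=t_i^2+6\lambda-4p. \tag{3.2}$$
Note also that $d_i\ge d_1=2+\lambda$, that $0<\delta_i<1$, and that $t_i\ge t_1=2-\lambda$.

**Lemma 4.** If i maximizes $y_i$, then
$$4/G_2^2\ \ge\ t_i^2+\delta_i^2+6\lambda-4p\ \ge\ 6\lambda-3p .$$

*Proof.* By (3.1) and maximality,
$$2d_i=\frac{(1+2w_i)+(1+2w_{i-1})}{y_i}\le\sqrt{y_i^{-2}+4c_i}+\sqrt{y_i^{-2}+4c_{i-1}} .$$
If $y_i^{-2}$ is replaced by $Q_i+\delta_i^2$, the two roots become $d_i+\delta_i$ and $d_i-\delta_i$, whose sum is $2d_i$. Hence $4/G_2^2=y_i^{-2}\ge Q_i+\delta_i^2$, which is the first inequality.

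By (3.2) and the Cauchy–Schwarz inequality,
$$(\delta_i^2+t_i^2)\Big(1+\frac{q^2}{4d_i^2}\Big)\ge\frac{(1+p)^2}4=p+\frac{q^2}4\ge p\Big(1+\frac{q^2}{4d_i^2}\Big).$$
So $\delta_i^2+t_i^2\ge p$, which is the second. ∎

**Proof of Theorem 1(a).** Let $z_i=y_{i+1}-y_i$. Subtract consecutive instances of the first identity in (3.1), and divide by the second. This gives
$$w_i-w_{i-1}=\frac{c_iy_{i+1}-c_{i-1}y_{i-1}}{d_i}=\delta_iy_i+\frac{c_iz_i+c_{i-1}z_{i-1}}{d_i}.$$
Insert this, at i and at i+1, into $d_{i+1}y_{i+1}-d_iy_i=w_{i+1}-w_{i-1}$. Write $y_{i+1}$ and $y_i$ as $\frac12(y_i+y_{i+1})\pm\frac12z_i$. The result is
$$N_iz_i+\frac{c_{i+1}}{d_{i+1}}(z_i-z_{i+1})+\frac{c_{i-1}}{d_i}(z_i-z_{i-1})=-\eta_i\,\frac{y_i+y_{i+1}}2, \tag{3.3}$$
where
$$\eta_i=1+p-\delta_i-\delta_{i+1}=\frac q2\Big(\frac{t_i}{d_i}+\frac{t_{i+1}}{d_{i+1}}\Big),\qquad 2N_i=\frac{Q_i}{d_i}+\frac{Q_{i+1}}{d_{i+1}}+\delta_i-\delta_{i+1}.$$
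By (3.2), $\delta_i-\delta_{i+1}=qs/(d_id_{i+1})$. We record three facts.

(i) *$N_i>0$ for all i.* This is clear if s ≥ 0. If s < 0, then λ < 2 and |s| < 2. So, for every i,
$$Q_i\ge(2-\lambda)^2+6\lambda-4p>4q>q|s|/d_{i+1}.$$

(ii) *If $\eta_j\ge0$, then $\eta_l\ge0$ for all l ≥ j.* If s > 0, then δ is decreasing, so η is increasing. If s ≤ 0, then all $t_i$ are positive.

(iii) *Suppose that j = 1 or $z_j\le0$, and that $z_k>0$ for some k ≥ j. Then $\eta_l<0$ for some l ≥ j.* Since $z_n\to0$, the sequence $(z_n)_{n\ge j}$ attains a positive maximum at some l. Either l = 1 or l > j. In both cases the left side of (3.3) is positive at l, by (i).

If λ ≤ 2, then all $t_i$ and hence all $\eta_i$ are nonnegative. By (iii) with j = 1, the sequence y is nonincreasing. This proves (1.4).

For general λ, suppose that $z_j\le0<z_k$ with j < k. We may take j to minimize z over {1,…,k}. Then the left side of (3.3) is nonpositive at j, so $\eta_j\ge0$. Now (ii) and (iii) contradict each other. Hence y increases up to $i^*$ and is nonincreasing afterwards. ∎

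The threshold 2 in part (a) cannot be raised. Indeed, for fixed r > 2 and p → 1,
$$\frac{y_2}{y_1}=\frac{2+\lambda}{\lambda+2p}\Big(1-\frac{\bar F_1}{U_1}\Big)=1+q\Big(\frac2{r+2}-\frac1r\Big)+o(q)>1 .$$

## 4. Rearrangement in p

Let $\Phi(x)=\Gamma(x+\frac12)^2/\Gamma(x)^2$. Fix r > 0 and i ≥ 1, and put α = i+1 and β = i+r−1. When r > 2, also put
$$A=\sqrt{\alpha^2-\tfrac14},\qquad B=\sqrt{\beta^2-\tfrac14},\qquad \kappa=B-A,\qquad \varepsilon=\sqrt{\kappa^2+1}-(r-2).$$
Since $(\alpha\beta-\frac14)^2-A^2B^2=\frac14(r-2)^2$, we then have
$$0\le\kappa^2-(r-2)^2=2\big(\alpha\beta-\tfrac14-AB\big)\le\frac{(r-2)^2}{4AB}\le\frac{r-2}{\sqrt{15}\,(i+1)}. \tag{4.1}$$
The last step uses B ≥ r−2 and $4A\ge\sqrt{15}\,\alpha$. Also $0<\varepsilon\le1+\alpha-A<2$.

**Proposition 5.** For every p ∈ (0,1),
$$\frac1{p\,y_i^2}\ \ge\ \begin{cases}(r+1)^2,& r\le2,\\[2pt] 16\,\Phi\big(1-\frac\varepsilon4\big)\,\Phi\big(\frac r2+\frac\varepsilon4\big),& r>2.\end{cases}$$

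*Proof.* **Step 1: a differential equation.** Regard all quantities as functions of p, and let $\mathcal D=pq\,\frac d{dp}$. Then $\mathcal DP_k=q(k-\mu)P_k$, so $\mathcal DF_j=-qK_j=-(j+1)P_{j+1}$. Sum over j < i, and use $U_i=L_i-i+\mu$ and $\mathcal D\mu=\mu$, to get
$$\mathcal DL_i=L_i-iF_i,\qquad \mathcal DU_i=U_i+i\bar F_i. \tag{4.2}$$
By (2.1), both $(X,Y)=(L_i,F_i)$ and $(X,Y)=(U_i,-\bar F_i)$ therefore solve
$$\mathcal DX=X-iY,\qquad \mathcal DY=-qX+(qi-rp)Y.$$
Eliminating Y gives $\mathcal D^2X=(1+qi-rp)\mathcal DX+rpX$.

Put $p=\tanh^2u$ with u > 0, so that $\mathcal D=\frac12\tanh u\,\frac d{du}$. With primes denoting u-derivatives, the equation becomes
$$X''=2\frac{h'}hX'+4rX,\qquad h(u)=\frac{(\sinh u)^{i+1/2}}{(\cosh u)^{i+r-1/2}} .$$
So the positive functions $\varphi_-=U_i/h$ and $\varphi_+=L_i/h$ solve φ″ = Vφ, where
$$V=\Big(\frac{h'}h\Big)^2-\Big(\frac{h'}h\Big)'+4r=(r+1)^2+\frac{\alpha^2-\frac14}{\sinh^2u}-\frac{\beta^2-\frac14}{\cosh^2u}.$$

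The function $U_i$ is analytic in p near 0 and is $O(p^{i+1})$. Hence $\varphi_-=O(u^{i+3/2})$ and $\varphi_-'=O(u^{i+1/2})$ as u → 0. The function $L_i$ is $q^r$ times a polynomial in p. Hence $\varphi_+$ and $\varphi_+'$ are $O(e^{-(r+1)u})$ as u → ∞.

Now fix $p=\tanh^2u_0$. Define $\varphi\in H^1(\mathbb R)$ to be 0 on (−∞,0], to be $\varphi_-/\varphi_-(u_0)$ on $(0,u_0]$, and to be $\varphi_+/\varphi_+(u_0)$ on $[u_0,\infty)$. Integration by parts, (4.2) and (2.1) give
$$I:=\int_0^\infty(\varphi'^2+V\varphi^2)\,du=\Big(\frac{U_i'}{U_i}-\frac{L_i'}{L_i}\Big)(u_0)=\frac2{\sqrt p\,y_i}. \tag{4.3}$$

If r ≤ 2, then 0 < β ≤ α, so $V\ge(r+1)^2$. Since $\varphi(u_0)=1$, we get $I\ge2(r+1)\int|\varphi\varphi'|\ge2(r+1)$. This is the claim for r ≤ 2. From now on let r > 2.

**Step 2: rearranging the potential.** Write $V=(r+1)^2-W$. With T = tanh u,
$$W=\kappa^2-(BT-A/T)^2 .$$
The function BT − A/T increases from −∞ to κ on 0 < T < 1. So for 0 < τ < κ, the set $\{W>\kappa^2-\tau^2\}$ is an interval $(u_-,u_+)$ with
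$$\tanh u_\pm=\frac{\pm\tau+\sqrt{\tau^2+4AB}}{2B}.$$
These two values have difference τ/B and product A/B. Hence $\tanh(u_+-u_-)=\tau/\kappa$.

The set $\{u\in\mathbb R:\kappa^2\operatorname{sech}^22u>\kappa^2-\tau^2\}$ has the same length. So the symmetric decreasing rearrangement of $\max(W,0)\mathbf 1_{(0,\infty)}$ is $\kappa^2\operatorname{sech}^22u$.

Let χ be the symmetric decreasing rearrangement of φ. Then χ(0) = max φ ≥ 1 and ∫χ² = ∫φ². The Pólya–Szegő inequality gives ∫χ′² ≤ ∫φ′². The Hardy–Littlewood inequality gives $\int W\varphi^2\le\int\kappa^2\operatorname{sech}^2(2u)\,\chi^2$. (See [10, Lemma 7.17 and Theorem 3.4].) Thus
$$I\ge2\int_0^\infty(\chi'^2+V_*\chi^2)\,du,\qquad V_*=(r+1)^2-\kappa^2\operatorname{sech}^22u. \tag{4.4}$$

**Step 3: the symmetric problem.** The function $V_*$ is a classical Pöschl–Teller potential. Put $\zeta=\operatorname{sech}^22u$ and $\vartheta=\zeta\,d/d\zeta$. For u > 0, the equation $\psi''=V_*\psi$ reads
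$$\big(16\vartheta^2-(r+1)^2\big)\psi=\zeta\,\big((4\vartheta+1)^2-\kappa^2-1\big)\psi .$$
It has the solution
$$\psi=\zeta^{(r+1)/4}\,{}_2F_1\big(\xi_-,\xi_+;\tfrac{r+3}2;\zeta\big),\qquad \xi_-=1-\frac\varepsilon4,\quad \xi_+=\frac r2+\frac\varepsilon4 .$$
This solution is positive because $\xi_\pm>0$.

We have $\frac{r+3}2-\xi_--\xi_+=\frac12$. So Gauss's connection formula [1, 15.3.6] shows that ψ is an analytic function of tanh 2u near u = 0, with
$$\frac{\psi(u)}{\sqrt\pi\,\Gamma(\frac{r+3}2)}=\frac1{\Gamma(\xi_-+\frac12)\Gamma(\xi_++\frac12)}-\frac{2\tanh2u}{\Gamma(\xi_-)\Gamma(\xi_+)}+O(u^2).$$
Hence ν = ψ′/ψ is bounded on [0,∞), and it satisfies
$$\nu'+\nu^2=V_*,\qquad -\nu(0)=4\sqrt{\Phi(\xi_-)\Phi(\xi_+)}.$$
It follows that
$$\int_0^\infty(\chi'^2+V_*\chi^2)\,du=\int_0^\infty(\chi'-\nu\chi)^2\,du-\nu(0)\chi(0)^2\ge4\sqrt{\Phi(\xi_-)\Phi(\xi_+)} .$$
Together with (4.3) and (4.4), this proves the claim. ∎

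To make the bound elementary we use an observation of Watson [11]. Gauss's evaluation of ${}_2F_1(-\frac12,-\frac12;x-\frac12;1)$ gives
$$\Phi(x)=x-\frac14+\sum_{n\ge2}\frac{(-\frac12)_n^2}{n!\,(x+\frac12)_{n-1}},\qquad x>\tfrac12,$$
where $(\cdot)_n$ is the rising factorial. So on (1/2,∞) the function Φ is convex and exceeds x − 1/4.

Put γ = 1 − log 2 = 0.30685…. Then Φ(1) = π/4 and Φ′(1)/Φ(1) = 4γ. Convexity gives $\Phi(1-\varepsilon/4)\ge\frac\pi4(1-\gamma\varepsilon)>0$. Proposition 5 now yields
$$\frac2{\pi(2y_i)^2}\ \ge\ p\,(1-\gamma\varepsilon)\Big(r-\frac12+\frac\varepsilon2\Big),\qquad r>2. \tag{4.5}$$

## 5. Proofs of Theorem 1(b), Theorem 1(c) and Theorem 2

### The first inequality in (1.5)

If r ≤ 2, Proposition 5 gives $4/G_2^2\ge p(r+1)^2$. This suffices, because
$$(r+1)^2-2\pi\big(r-\tfrac23\big)=(r+1-\pi)^2+\pi\big(\tfrac{10}3-\pi\big)>0 .$$
Now let r > 2, so that s > 0, and let i maximize $y_i$. There are two cases.

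*Case 1: $t_i\ge-s/4$.* Since 3γ < 1,
$$(1-\gamma\varepsilon)\Big(r-\frac12+\frac\varepsilon2\Big)\ge r-\frac12-\gamma\varepsilon\Big(r-2+\frac\varepsilon2\Big)=r-\frac12-\frac\gamma2\big(1+\kappa^2-(r-2)^2\big).$$
We have (1+γ)/2 < 2/3 and $\gamma/(2\sqrt{15})<1/24$. So (4.1) and (4.5) give
$$\frac2{\pi G_2^2}\ge\lambda-\frac{2p}3-\frac s{24(i+1)} .$$
The case assumption says that q(i+1) ≥ 3s/4. Hence s/(24(i+1)) ≤ q/18, as required.

*Case 2: $t_i<-s/4$.* By (3.2), $\delta_i^2\ge(1+p)^2/4\ge p$. Lemma 4 and λ = s+2p give
$$\frac4{G_2^2}\ge\frac{s^2}{16}+6s+9p\ge2\pi s+9p-4(2\pi-6)^2 .$$
Subtracting $2\pi(\lambda-2p/3-q/18)$ from the right side leaves
$$\Big(9-\frac{8\pi}3\Big)p+\frac\pi9\,q-4(2\pi-6)^2 .$$
This is positive, because the coefficients of p and q both exceed 0.34, while $4(2\pi-6)^2<0.33$.

### The second inequality in (1.5)

We must show that $G_2^{-2}\le1+\pi\lambda/2$.

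*Case 1: λ ≤ 3.* By (3.1), $d_2y_2\ge1+w_1$, and hence $w_1\ge c_1y_1/d_2$. Since $d_1y_1=1+w_1$,
$$\frac1{y_1}\le d_1-\frac{c_1}{d_2}=2+\lambda-\frac{\lambda+2p}{\lambda+3+p}\le2+\lambda-\frac\lambda{\lambda+3}\le2+\frac{5\lambda}6 .$$
So $G_2^{-2}\le(1+5\lambda/12)^2\le1+65\lambda/48<1+\pi\lambda/2$.

*Case 2: λ > 3.* Let i = ⌊μ⌋, x = μ − i, $K=K_i$, $F=F_i$ and $\bar F=\bar F_i$. By (2.1),
$$L_i=K-xF,\quad U_i=K+x\bar F,\quad L_{i+1}=K+(1-x)F,\quad U_{i+1}=K-(1-x)\bar F .$$
Hence
$$(1-x)L_iU_i+xL_{i+1}U_{i+1}=K^2-x(1-x)F\bar F\ge K^2-\frac{x(1-x)}4 .$$
By (2.5), the left side is at most
$$\tfrac12G_2K\big((1-x)i+xb_{i+1}\big)=\tfrac12G_2K\mu(1-v),\qquad v:=\frac{q^2x(1-x)}\lambda\le\frac1{4\lambda}.$$
Therefore
$$G_2\ge\frac{2K}\mu\cdot\frac{1-x(1-x)/(4K^2)}{1-v}. \tag{5.1}$$

We have $K=\tilde K(i)$, where
$$\tilde K(t)=\frac{\Gamma(r+t+1)}{\Gamma(r)\Gamma(t+1)}\,p^{t+1}q^{r-1}.$$
This function is log-concave, because the trigamma function is decreasing. It satisfies $\tilde K(\mu)=\tilde K(\mu-1)$, and i lies in [μ−1, μ]. So $K\ge\tilde K(\mu-1)$.

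Now use Stirling's bounds $1<\Gamma(t)/(\sqrt{2\pi}\,t^{t-1/2}e^{-t})<e^{1/(12t)}$. Since p = μ/(r+μ) and 1/r + 1/μ = 1/λ, they give
$$K\ge\frac{\Gamma(r+\mu)}{\Gamma(r)\Gamma(\mu)}\,p^\mu q^{r-1}\ge\frac1q\sqrt{\frac\lambda{2\pi}}\;e^{-1/(12\lambda)} .$$
In particular $x(1-x)/(4K^2)\le\frac\pi2e^{1/18}v\le\frac53v$. As v ≤ 1/(4λ) ≤ 1/12, inequality (5.1) yields
$$G_2\sqrt{\frac{\pi\lambda}2}\ge e^{-1/(12\lambda)}\Big(1-\frac{2v}{3(1-v)}\Big)\ge1-\frac1{12\lambda}-\frac2{11\lambda}\ge1-\frac4{15\lambda}.$$

It remains to check that $(1-\frac4{15\lambda})^{-2}\le1+\frac2{\pi\lambda}$. As functions of 1/λ ∈ [0,1/3], the left side is convex and the right side is affine. They agree at 0, and at 1/3 we have $(45/41)^2<1.21<1+2/(3\pi)$. This proves part (b). ∎

### Proof of Theorem 1(c)

The first two bounds come from Proposition 5 and Lemma 4. They imply $G_2\le\lambda^{-1/2}$, since $(r+1)^2\ge4r$ always and 6r−3 ≥ 4r for r ≥ 2.

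In particular G₂ < 1 when λ > 2. When λ ≤ 2, formula (1.4) gives
$$G_2\le2\int_0^1\frac{1-t}{1-pt}\,dt=\sum_{n\ge0}\frac{2p^n}{(n+1)(n+2)}\le1+p .$$

Finally, for r ≤ 2, formula (1.4) shows that G₂ → 2/(r+1) as p → 1. Taking r → 0 gives the first supremum, and taking r = 1 gives the second. ∎

### Proof of Theorem 2

The derivation of (2.5) applies to the Poisson law, with q = 1 and $b_i=\mu=\lambda$. Each Poisson $y_i$ is the limit of the negative binomial $y_i$ as r → ∞ with p = λ/r. In particular
$$\sqrt\lambda\cdot2y_1=\frac{2(\lambda-1+e^{-\lambda})}{\lambda^{3/2}} .$$
At λ = 9/4 this equals $\frac{16}{27}(\frac54+e^{-9/4})>0.80319$.

Now let i ≥ 2. In the same limit, $\varepsilon\to\alpha-A\le3-\sqrt{35}/2<0.042$. So (4.5) gives, for every λ,
$$\sqrt\lambda\cdot2y_i\le\Big(\frac{2}{\pi(1-0.042\gamma)}\Big)^{1/2}<0.8031 .$$
Hence the supremum over i and λ is attained with i = 1. The maximizing λ solves $3-\lambda=(3+2\lambda)e^{-\lambda}$, and is approximately 2.149. ∎

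## 6. Proof of Theorem 3

**The pointwise factor.** Put $\hat L_i=L_i/(iK_i)$ and $\hat U_i=U_i/(iK_i)$. For any solution X of (2.3),
$$(iX_{i+1}-b_{i+1}X_i)-\big((i-1)X_i-b_iX_{i-1}\big)=2qX_i .$$
For X = L, this gives $iL_{i+1}-b_{i+1}L_i=2qM_i$, where $M_i=\sum_{j\le i}L_j$. For X = U, it shows that $iU_{i+1}-b_{i+1}U_i$ is increasing. That sequence tends to 0, so it is negative. Since $(i+1)K_{i+1}=b_{i+1}K_i$, we obtain
$$\hat L_{i+1}-\hat L_i=\frac{2qM_i}{i\,b_{i+1}K_i}>0,\qquad \hat U_{i+1}-\hat U_i<0 .$$

By (2.4), $\Delta^2g_f(i)=\sum_je_j\,\Delta f(j)$, where
$$e_j=\begin{cases}(\hat U_{i+1}-\hat U_i)F_j,&j<i,\\ \hat U_{i+1}F_i+\hat L_i\bar F_i,&j=i,\\ -(\hat L_{i+1}-\hat L_i)\bar F_j,&j>i.\end{cases}$$
Only $e_i$ is positive. (A sign pattern of this kind underlies the total variation factors of Brown and Xia [5].) Taking f(j) = j in (2.4) shows that $\sum_je_j=0$, so $\sum_j|e_j|=2e_i$.

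By (2.1), $U_{i+1}F_i+L_{i+1}\bar F_i=K_i$. Hence $e_i=1/b_{i+1}-(\hat L_{i+1}-\hat L_i)\bar F_i$, and
$$\sup_{f\in\mathcal F}|\Delta^2g_f(i)|=\frac{2(1-R_i)}{p(r+i+1)},\qquad R_i:=\frac{2q^2M_i}{i(i+1)}\cdot\frac{\bar F_i}{P_{i+1}}. \tag{6.1}$$

**The maximum is at i = 1.** It suffices to prove that $R_i\ge R_1$. Put
$$a_k=\frac{(r)_k}{k!},\qquad \omega_{i,k}=\Big(1-\frac ki\Big)\Big(1-\frac k{i+1}\Big).$$
Then $2M_i/(i(i+1))=\sum_{k<i}\omega_{i,k}P_k$, and so
$$R_i=q^{r+2}\sum_{n\ge0}C_{i,n}\,p^n,\qquad C_{i,n}=\sum_{k<\min(i,n+1)}\omega_{i,k}\,a_k\,\frac{a_{n+i+1-k}}{a_{i+1}} .$$
We show that $C_{i,n}\ge a_{n+2}/a_2=C_{1,n}$.

If r ≤ 1, then $a_{k+1}/a_k$ is nondecreasing. The term k = 0 alone is then at least $a_{n+2}/a_2$.

If r > 1, then $a_k$ is increasing. Let j = min(i, n+1) and J = max(i, n+1). For k < j we have $\omega_{i,k}\ge\omega_{j,k}$ and $a_{n+i+1-k}\ge a_{J+1}$. Taking the coefficient of $z^{j-1}$ in $(1-z)^{-r}(1-z)^{-3}$ gives
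$$\sum_{k<j}\omega_{j,k}a_k=\frac{2\,(r+3)_{j-1}}{(j+1)!}\ge\frac{2\,(r+2)_{j-1}}{(j+1)!}=\frac{a_{j+1}}{a_2}.$$
Thus $C_{i,n}\ge a_{j+1}a_{J+1}/(a_2a_{i+1})=a_{n+2}/a_2$, as claimed.

By (6.1), $G_3=2(1-R_1)/((r+2)p)$ with $R_1=q^2P_0\bar F_1/P_2$. This is the stated formula, and it is at most 2/((r+2)p).

**The bound 4/3.** Expanding $(1-p(1-t))^{-(r+2)}$ in powers of p shows that
$$R_1=q^{r+2}\sum_{n\ge0}\frac{2\,(r+2)_n}{(n+2)!}\,p^n=\int_0^12t\,\Big(1+\frac{pt}q\Big)^{-(r+2)}dt .$$
For x ≥ 1, the function $m\mapsto(1-x^{-m})/m$ is nonincreasing. So G₃ is at most its limit as r → 0, which is
$$\frac1p\Big(1-q^2\sum_{n\ge0}\frac{2p^n}{n+2}\Big)=\frac43-\sum_{n\ge2}\frac{4p^{n-1}}{n(n+1)(n+2)}\le\frac43 .\qquad∎$$
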